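# A Widder Theorem for the Nonlocal Trudinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nonnegative solutions in $\mathbb R^N\times(0,T)$ of equations modelled on
$$\partial_t(u^{p-1})+(-\Delta_p)^su=0,$$
for all $p\in(1,\infty)$ and $s\in(0,1)$, with kernels that are only measurable in space and time. The initial trace is a bijection from these solutions onto the nonnegative Radon measures with finite tail. Moreover, $u^{p-1}$ is pointwise comparable to an explicit linear potential of the trace. Uniqueness follows from a pointwise estimate for the difference of two solutions. This estimate also yields a relative Fatou theorem at the initial time and convergence in relative error to a unique fundamental solution.

## 1. Introduction

### 1.1 The Problem

Let $N\ge1$, $p\in(1,\infty)$, $s\in(0,1)$ and $0<T\le\infty$. We study nonnegative weak solutions of
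$$\partial_t(u^{p-1})+Lu=0\quad\text{in }S_T=\mathbb R^N\times(0,T),\tag{1.1}$$
where
$$Lu(x,t)=\mathrm{P.V.}\int_{\mathbb R^N}|u(x,t)-u(y,t)|^{p-2}\big(u(x,t)-u(y,t)\big)K(x,y,t)\,dy .$$
The kernel is measurable on $\mathbb R^N\times\mathbb R^N\times(0,\infty)$ and satisfies
$$K(x,y,t)=K(y,x,t),\qquad \Lambda^{-1}\le |x-y|^{N+sp}K(x,y,t)\le\Lambda .\tag{1.2}$$
We determine all such solutions, with no assumption on their behaviour as $t\downarrow0$.

### 1.2 Context

A principal aim of parabolic Harnack theory is to describe all nonnegative solutions. One asks whether each solution has an initial trace, which traces occur, whether the trace determines the solution, and how large the solution is in terms of its trace.

#### 1.2.1 Local Case

Widder [Wi] treated the heat equation, and Aronson [Ar] treated linear equations with measurable coefficients. The theory for the porous medium equation is in [AC, BCP, DK]. Initial traces and existence for the degenerate $p$-Laplace equation are in [DH]. The Harnack inequality for the local version of (1.1) goes back to Trudinger [Tr]. For comparison principles for that equation, see [Ot, LL].

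#### 1.2.2 Nonlocal Case

Widder's theory for the fractional heat equation is in [BPSV, BSV]. The closest earlier work is that of Liao and Weidner [LW2]. They prove Theorem 1.2 below for $p=2$, by representing each solution through the fundamental solution. Among nonlinear equations, the fractional porous medium equation with finite measure data is treated in [GMP]. The fundamental solution of $\partial_tu+(-\Delta_p)^su=0$ with $p>2$ is studied in [Va].

For (1.1), local estimates began with [BGK]. Prasad [Pr] proved a weak Harnack estimate by expansion of positivity, and that paper is our starting point. Adimurthi [Ad] proved Hölder continuity. Ciani and Nakamura [CN] proved local bounds and the full Harnack inequality with optimal tails. Cassanello, De Filippis and Stanko [CDS] removed the time gap and compared $u^{p-1}$ with a weighted space-time integral of itself. Strunk obtained a comparison principle for the Dirichlet problem when one exterior datum is independent of time; see the account in [XZ].

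These results on (1.1) concern interior estimates or data of finite energy. To our knowledge, for $p\ne2$ there was no theory of initial traces for (1.1), and no existence or uniqueness theorem for a fundamental solution, even for the model kernel. The main difficulty is uniqueness. There is no representation formula, and no linear operator to invert as in the porous medium case. In addition, solutions may have infinite energy near $t=0$ and infinite mass.

### 1.3 Notation and Definition

#### 1.3.1 Notation

- We write $\sigma=sp$, $p'=p/(p-1)$, $\varphi(a)=|a|^{p-2}a$ and $a_\pm=\max\{\pm a,0\}$.
- For solutions $u,v$ we always write $U=u^{p-1}$ and $V=v^{p-1}$.
- In a double integral over $(x,y)$, $\delta f$ means $f(x)-f(y)$. We put $\mathcal E_t(f,\psi)=\frac12\iint\varphi(\delta f)\,\delta\psi\,K\,dx\,dy$.
- A constant is *universal* if it depends only on $N,p,s,\Lambda$. Unless stated otherwise, $c,C,b$ are universal and may change from line to line. The symbol $\asymp$ means comparability with universal constants.
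- We fix $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$, $\int\chi=1$ and $\chi>0$ on $B_{1/2}$.

#### 1.3.2 Function spaces

The $W^{s,p}(B)$ seminorm is denoted by $[f]_B$. Set
$$P_t(x)=\frac{t}{(t^{1/\sigma}+|x|)^{N+\sigma}},\qquad w=P_1,\qquad P_t\mu=P_t*\mu,\qquad Y[f](t)=\int_{\mathbb R^N}|f(y,t)|^{p-1}w(y)\,dy .$$
Let $\mathcal M$ be the set of nonnegative Radon measures $\mu$ on $\mathbb R^N$ with $\int w\,d\mu<\infty$.

#### 1.3.3 Definition of weak solution

**Definition 1.1.** A *solution* in $S_T$ is a measurable function $u\ge0$ such that, for every ball $B$ and every compact interval $I\subset(0,T)$,
$$u\in L^\infty(I;L^p(B))\cap L^p(I;W^{s,p}(B)),\qquad Y[u]\in L^1(I),$$
and such that
$$-\int_0^T\!\!\int U\,\partial_t\psi\,dx\,dt+\int_0^T\mathcal E_t(u,\psi)\,dt=0\qquad\text{for all }\psi\in C_c^\infty(S_T).$$
It has *initial trace* $\mu$ if $\int U(x,t)\psi(x)\,dx\to\int\psi\,d\mu$ as $t\downarrow0$, outside a null set of times, for every $\psi\in C_c(\mathbb R^N)$.

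The condition on $Y[u]$ is the one needed for the weak formulation to make sense.

### 1.4 Main Theorems

**Theorem 1.2.** Assume (1.2).

1. Every solution in $S_T$ has an initial trace $\mu$, and $\mu\in\mathcal M$.
2. Every $\mu\in\mathcal M$ is the initial trace of exactly one solution in $S_T$. In particular, every solution extends uniquely to $S_\infty$.
3. This solution is locally Hölder continuous, and with a universal $C$,
$$C^{-1}P_t\mu(x)\le u(x,t)^{p-1}\le C\,P_t\mu(x)\qquad\text{in }S_T.\tag{1.3}$$

Uniqueness is a special case of the following estimate, which takes the place of linear superposition.

**Theorem 1.3.** There are universal constants $C$ and $\vartheta\in(0,1)$ such that any two solutions $u,v$ in $S_T$, with traces $\mu,\nu$, satisfy
$$u^{p-1}-v^{p-1}\le C\,\big(P_t\mu\big)^{1-\vartheta}\big(P_t(\mu-\nu)_+\big)^{\vartheta}\qquad\text{in }S_T.\tag{1.4}$$
In particular, $u\le v$ if and only if $\mu\le\nu$. If $p\neq2$, there is no kernel for which (1.4) holds with $\vartheta=1$.

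Fatou's theorem fails for bounded $p$-harmonic functions [Wo]. For (1.1) it holds at the initial time, even in relative form.

**Corollary 1.4.** Let $u,v$ have traces $\mu$ and $\nu\ne0$. Let $f$ be the density of the absolutely continuous part of $\mu$ with respect to $\nu$. For $\nu$-almost every $x_0$ and every $R>0$,
$$\big(u(x,t)/v(x,t)\big)^{p-1}\to f(x_0)\qquad\text{as }t\downarrow0,\ \ |x-x_0|\le Rt^{1/\sigma}.$$

Let $\Gamma$ denote $u^{p-1}$ for the solution whose trace is the unit mass at the origin. By (1.3), $\Gamma(x,t)\asymp P_t(x)$. If $K=|x-y|^{-N-\sigma}$, uniqueness forces the Barenblatt form $\Gamma=t^{-N/\sigma}F(|x|t^{-1/\sigma})$.

**Corollary 1.5.** Assume (1.2), and let the trace $\mu$ of a solution $u$ in $S_\infty$ have mass $m\in(0,\infty)$. As $t\to\infty$, we have $\|U(\cdot,t)-m\Gamma(\cdot,t)\|_{L^1}\to0$, and $U/\Gamma\to m$ uniformly on $|x|\le Rt^{1/\sigma}$ for every $R$. If $\mu$ has compact support, then $U/\Gamma\to m$ uniformly on $\mathbb R^N$.

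Section 3 contains local estimates of a known type, with proofs in the form we need. Section 4 carries them down to $t=0$. The main new arguments are in Section 5, and there are two of them.

First, the dissipation in the $L^1$ inequality for $U-V$ is integrable up to $t=0$. Along a sequence of times this rules out sign changes of $U-V$ at the scale $t^{1/\sigma}$, up to a small error. Weak information on the traces thereby becomes strong information on $U-V$.

Second, the nonlinear flux inside $\{U>\lambda V\}$ is bounded *linearly* by the weighted mass of $(U-\lambda'V)_+$ when $\lambda'<\lambda$. Finitely many steps in $\lambda$ then overcome the growth of the solutions at infinity.

## 2. Auxiliary Results

### 2.1 Technical Lemmas

**Lemma 2.1.** There is $\kappa=\kappa(N,s,p)>0$ such that, for $1\le\rho\le2$ and intervals $I$ with $|I|\le2$,
$$\int_I\!\int_{B_\rho}|f|^{p+\kappa}\le C\Big(\operatorname*{ess\,sup}_{I}\int_{B_\rho}|f|^p+\int_I[f]_{B_\rho}^p\Big)^{1+\kappa/p}.$$

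*Proof.* Choose $\bar p\in(p,\infty)$ with $W^{s,p}(B_1)\subset L^{\bar p}(B_1)$, and put $\kappa=p(1-p/\bar p)$. Integrate the inequality $\int|f|^{p+\kappa}\le\|f\|_{\bar p}^p\|f\|_p^\kappa$ in time. ∎

The next two facts are [Di, Chapter I, Lemma 4.1] and [Gi, Lemma 6.1].

**Lemma 2.2.** Let $A,\eta>0$ and $b>1$.

(a) If $0\le X_{n+1}\le Ab^nX_n^{1+\eta}$ and $0\le X_0\le A^{-1/\eta}b^{-1/\eta^2}$, then $X_n\to0$.

(b) If $F\ge0$ is bounded and $F(\rho)\le\frac12F(R)+A(R-\rho)^{-\eta}$ for $\frac32\le\rho<R\le2$, then $F(\frac32)\le C(\eta)A$.

**Lemma 2.3.** For each $\varepsilon>0$ there is $C_\varepsilon=C(\varepsilon,p)$ such that, whenever $a_1\ge b_1\ge0$ and $0\le a_2\le b_2$,
$$\varphi(a_1)-\varphi(b_1)+\varphi(b_2)-\varphi(a_2)\le\varepsilon\big(\varphi(a_1)+\varphi(b_2)\big)+C_\varepsilon\big(\varphi(a_1-a_2)-\varphi(b_1-b_2)\big).$$

*Proof.* By homogeneity we may work on the compact set where $\varphi(a_1)+\varphi(b_2)=1$. The last bracket is continuous and nonnegative. It vanishes only if $a_1=b_1$ and $a_2=b_2$, and then the left side vanishes too. Hence it has a positive minimum on the subset where the left side is at least $\varepsilon$. ∎

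### 2.2 The Weight and Scaling

Clearly $P_t(x)$ and $P_\tau(y)$ are comparable when $t/\tau$, $\tau/t$ and $|x-y|t^{-1/\sigma}$ are bounded. The same then holds for $P_t\mu(x)$ and $P_\tau\mu(y)$. We use this without comment.

For Lipschitz $\psi$ put
$$\|\psi\|_w=\operatorname{ess\,sup}\frac{|\psi|+|\nabla\psi|}{w},\qquad d(x,y)=\big(w(x)+w(y)\big)\min\{1,|x-y|\}.$$
Then $|\delta\psi|\le C\|\psi\|_w\,d$ and $\|w\|_w\le C$. The cutoffs $\eta_n(x)=\min\{1,(n-|x|)_+\}$ increase to $1$ and satisfy $\|\eta_n\psi\|_w\le2\|\psi\|_w$.

**Lemma 2.4.** For $0<\tau\le t$ and $0<r\le1$,
$$P_t*P_\tau\le CP_t,\qquad \int_{|x-y|\ge r}d(x,y)K\,dy\le Cr^{s-\sigma}w(x).\tag{2.1}$$

*Proof.* By scaling take $t=1$, and consider $\int w(y)P_\tau(x-y)\,dy$. If $|x|\le1$ or $|y|\ge|x|/2$, then $w(y)\le Cw(x)$. Otherwise $P_\tau(x-y)\le Cw(x)$. Since $\int P_\tau=\int w<\infty$, the first bound follows.

For $r\le|x-y|\le1$ we have $d\le Cw(x)|x-y|^s$. Since $s<\sigma$, this region contributes at most $Cr^{s-\sigma}w(x)$. For $|x-y|>1$, use $K\le Cw(x-y)$ and the first bound. ∎

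Positive multiples and time translates of solutions are solutions, with a translated kernel in the second case. The same is true of the rescaling
$$\tilde U(x,t)=r^NU(x_0+rx,r^\sigma t),\qquad \tilde K(x,y,t)=r^{N+\sigma}K(x_0+rx,x_0+ry,r^\sigma t),\tag{2.2}$$
which preserves (1.2). The new trace is the image of $\mu$ under $y\mapsto(y-x_0)/r$, and $P_t\mu$ transforms exactly as $U$ does.

## 3. Preliminary Estimates

We will also use affine images $z=\pm(u-m)/\omega$ of solutions. After a dilation of time they solve
$$\partial_t\beta(z)+Lz=0\tag{3.1}$$
weakly, with a continuous increasing $\beta$ and a kernel satisfying (1.2). In this section $z$ is such a function, defined for times in a neighbourhood of $[-2\theta,0]$, where $0<\theta\le1$. We write $Q_\rho=B_\rho\times(-\rho\theta,0)$.

### 3.1 Energy Estimates

The following is a version of [Pr, Proposition 3.1]. The use of the third term on the left comes from [CCV, Co, APT].

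**Proposition 3.1.** Let $k\in\mathbb R$, $f=(z-k)_\pm$, $g=(z-k)_\mp$ and $G=\pm\int_k^z(\zeta-k)_\pm\,d\beta(\zeta)$. For $1\le\rho<R\le2$,
$$\operatorname*{ess\,sup}_{-\rho\theta<t<0}\int_{B_\rho}G+\int_{-\rho\theta}^0[f]_{B_\rho}^p+\iint_{Q_\rho}f\,Y[g]\le\frac{C}{(R-\rho)^{N+p}}\iint_{Q_R}\Big(\frac G\theta+f^p+f\,Y[f]\Big).\tag{3.2}$$

*Proof.* We treat the upper sign; the other is symmetric. Let $\eta$ be a cutoff equal to $1$ on $B_\rho$ and supported in $B_{(R+\rho)/2}$, with $|\nabla\eta|\le C/(R-\rho)$. Let $\xi\ge0$ be a Lipschitz cutoff in time.

Test with the forward Steklov average of $f\eta^p\xi$. As in [AL], use the inequality $(\beta(a)-\beta(a'))(a-k)_+\ge G(a)-G(a')$ and pass to the limit. This gives
$$-\iint G\eta^p\xi'+\int\xi\,\mathcal E_t(z,f\eta^p)\,dt\le0 .$$
We let $\xi$ rise linearly from $0$ to $1$ on $(-R\theta,-\rho\theta)$ and drop to $0$ near an arbitrary later time.

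The integrand $\varphi(\delta z)\delta(f\eta^p)$ is symmetric and vanishes if $f(x)=f(y)=0$. If $f(x)>0$, it is bounded below by

- $\frac12\big(f(x)^{p-1}+g(y)^{p-1}\big)f(x)\eta(x)^p$, when $f(y)=0$;
- $\frac12|\delta f|^p\max\{\eta(x),\eta(y)\}^p-C\max\{f(x),f(y)\}^p|\delta\eta|^p$, when $f(y)>0$ and $x,y\in B_R$, by Young's inequality;
- $-f(y)^{p-1}f(x)\eta(x)^p$, when $f(y)>0$ and $y\notin B_R$.

Finally, $K\ge cw(y)$ for $x\in B_2$, and $K\le C(R-\rho)^{-N-\sigma}w(y)$ for $x\in\operatorname{supp}\eta$ and $y\notin B_R$. Integrating gives (3.2). ∎

### 3.2 Boundedness and Tail Estimates

For a solution $u$ in $S_T$, a point $(x,t)\in S_T$ and $r=t^{1/\sigma}$, put
$$D(x,t)=B_r(x)\times(2t/3,t],\qquad M_u(x,t)=\frac1t\int_{t/3}^t\big(P_t*U(\cdot,\tau)\big)(x)\,d\tau .$$
Local bounds with a time-integrated tail, like the next one, are in [CN, CDS].

**Proposition 3.2.** We have $Y[u]\in L^\infty_{\rm loc}(0,T)$, and
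$$\operatorname*{ess\,sup}_{D(x,t)}U\le CM_u(x,t),\qquad\int_{2t/3}^t[u]_{B_r(x)}^p\,d\tau\le Cr^NM_u(x,t)^{p'}.\tag{3.3}$$

*Proof.* By scaling and homogeneity assume $(x,t)=(0,1)$ and $M_u(0,1)=1$; the case $M_u(0,1)=0$ is trivial. We use the cylinders $Q_\rho$ with $\theta=1/3$, shifted so that their top is at time $1$.

*Step 1: the energy.* Let $F(\rho)=\operatorname{ess\,sup}\int_{B_\rho}u^p+\int[u]_{B_\rho}^p$, taken over the time interval of $Q_\rho$. This is finite. Inequality (3.2) with $k=0$ gives
$$F(\rho)\le C(R-\rho)^{-N-p}\Big(\iint_{Q_R}u^p+F(R)^{1/p}\Big).$$
We have $\iint_{Q_2}u^{p-1}\le C$. Interpolating between the exponents $p-1$ and $p+\kappa$ and using Lemma 2.1, we get
$$\iint_{Q_R}u^p\le CF(R)^{(1+\kappa/p)/(1+\kappa)}.$$
Both powers of $F(R)$ are below one. Young's inequality and Lemma 2.2(b) give $F(3/2)\le C$, which contains the second bound in (3.3).

*Step 2: the tail.* Step 1 at an arbitrary centre $x$ gives $\int_{B_1(x)}U(\cdot,\tau)\le CM_u(x,1)$ for a.e. $\tau\in(1/2,1)$. Multiply by $w(x)$ and integrate in $x$. Since $w*w\le Cw$, we find $Y[u]\le CM_u(0,1)=C$ a.e. in $(1/2,1)$.

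*Step 3: the supremum.* For $k\ge1$ put
$$k_n=k(2-2^{-n}),\qquad\rho_n=1+2^{-n-1},\qquad X_n=\iint_{Q_{\rho_n}}u^p\mathbf 1_{\{u>k_n\}}.$$
At the level $k_n$, the integrand on the right of (3.2) is at most $Cu^p\mathbf 1_{\{u>k_n\}}$, by Step 2. On $\{u>k_{n+1}\}$ we have $k_n\le(1-2^{-n-2})u$, so $G\ge c4^{-n}u^p$.

Apply Lemma 2.1 to $f_n=(u-k_{n+1})_+$ in $Q_{\rho_{n+1}}$. Since $k\le u\le2^{n+3}f_n$ on $\{u>k_{n+2}\}$, we obtain
$$X_{n+2}\le Cb^nk^{-\kappa}X_n^{1+\kappa/p}.$$
By Step 1, $X_0\le C$. For a large universal $k$, Lemma 2.2(a) gives $X_{2n}\to0$. Thus $u\le2k$ a.e. in $Q_1$. ∎

### 3.3 Expansion of Positivity

Let $\gamma=\min\{1,p-1\}$. In the next two lemmas we assume
$$\Lambda_1^{-1}(\zeta-\zeta')^p\le\beta(\zeta)-\beta(\zeta')\le\Lambda_1(\zeta-\zeta')^\gamma\qquad\text{for }0\le\zeta'\le\zeta\le1.\tag{3.4}$$
This holds for $\beta=\varphi$, and for every $\beta$ that is bi-Lipschitz on $[0,1]$. The first lemma merges the shrinking lemma and the De Giorgi lemma of [Pr] into one iteration.

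**Lemma 3.3.** For $a>0$ there is $k\in(0,\frac12)$, depending only on $a,\theta,\Lambda_1$ and universal constants, with the following property. Suppose that $z\ge0$ in $Q_2$, and that
$$Y[z_+]\ge a\quad\text{and}\quad Y[z_-]\le k^{p-1}\qquad\text{a.e. in }(-2\theta,0).$$
Then $z\ge k$ a.e. in $Q_1$.

*Proof.* Here constants may depend on $a,\theta,\Lambda_1$, but not on $k$. Put
$$k_n=k(1+2^{-n}),\qquad\rho_n=1+2^{-n},\qquad X_n=|\{z<k_n\}\cap Q_{\rho_n}|.$$
Apply (3.2) to $f=(z-k_n)_-$ with radii $\rho_{n+1}<\rho_n$. In $Q_2$ we have $f\le2k$, $G\le Ck^{1+\gamma}$ and $Y[f]\le Ck^{p-1}$. So the right side of (3.2) is at most $Cb^nk^{1+\gamma}X_n$.

For small $k$ we have $Y[g]\ge2^{1-p}a-Ck^{p-1}\ge2^{-p}a$. Also $f\ge2^{-n-1}k$ on $\{z<k_{n+1}\}$. The third term on the left of (3.2) therefore gives
$$X_{n+2}\le X_{n+1}\le Cb^nk^\gamma X_n .$$

On $\{z<k_{n+1}\}$, (3.4) gives $G\ge c(2^{-n}k)^{p+1}$. Hence $(z-k_{n+1})_-^p\le Cb^nG/k$. The first two terms of (3.2), with Lemma 2.1 applied to $(z-k_{n+1})_-$, now give
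$$X_{n+2}\le Cb^nk^{-p-\kappa}X_n^{1+\kappa/p}.$$

Choose $\epsilon\in(0,1)$ with $(1-\epsilon)\gamma-\epsilon(p+\kappa)=\gamma/2$. The geometric mean of the two bounds, with weights $1-\epsilon$ and $\epsilon$, is
$$X_{n+2}\le Cb^nk^{\gamma/2}X_n^{1+\epsilon\kappa/p}.$$
Since $X_0\le|Q_2|$, Lemma 2.2(a) gives $X_{2n}\to0$ when $k$ is small. ∎

**Lemma 3.4.** Suppose that $0\le z\le1$ in $Q_2$ and $Y[z]\le\Lambda_1$ in $(-2\theta,0)$. Then the essential oscillation of $t\mapsto\int\beta(z)\chi\,dx$ over $(-\theta,0)$ is at most $C\theta^{1/p}$. Here $C$ depends only on $\Lambda_1$ and universal constants.

*Proof.* Use (3.2) with $f=z_+$, $\rho=3/2$ and $R=2$ to get $\int_{-\theta}^0[z]_{B_{3/2}}^p\le C$. Hölder's inequality on $B_{3/2}\times B_{3/2}$ and the tail bound elsewhere give $\int_{-\theta}^0|\mathcal E_t(z,\chi)|\,dt\le C\theta^{1/p}+C\theta$. Now use (3.1). ∎

## 4. Initial Trace and Two-Sided Estimate

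Throughout this section $u$ is a solution in $S_T$ and $Y=Y[u]$. Weighted $L^1$ estimates are also central in the linear theory [BSV, LW1, LW2].

### 4.1 A Flux Lemma

For a measurable set $A\subset S_T$ with time slices $A_\tau$, put
$$\Phi_u(A;t_1,t_2)=\int_{t_1}^{t_2}\iint_{A_\tau\times A_\tau}|\delta u|^{p-1}d(x,y)\,K\,dx\,dy\,d\tau .$$

**Lemma 4.1.** Let $t\le1$, $t<T$, and let $E=\{x:D(x,t)\cap A\ne\emptyset\}$. Then
$$\Phi_u(A;2t/3,t)\le Ct^{1/p}\Big(\operatorname*{ess\,sup}_{2t/3<\tau<t}\int_{A_\tau}Uw+\int_Ew(x)M_u(x,t)\,dx\Big).$$

*Proof.* Let $r=t^{1/\sigma}$, so that $r\le r^s=t^{1/p}$. For pairs at distance at least $r$, use $|\delta u|^{p-1}\le U(x)+U(y)$ and (2.1). This gives the first term, with the factor $tr^{s-\sigma}=r^s$.

Now let $y,y'\in A_\tau$ with $|y-y'|<r$. The centres $x$ with $y,y'\in B_r(x)$ form a subset of $E$ of measure at least $cr^N$. For each of them, $d(y,y')\le Cw(x)|y-y'|$. Such pairs therefore contribute at most
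$$Cr^{-N}\int_Ew(x)\bigg[\int_{2t/3}^t\iint_{B_r(x)\times B_r(x)}|\delta u|^{p-1}|y-y'|\,K\,dy\,dy'\,d\tau\bigg]dx .$$
By Hölder's inequality and (3.3), the bracket is at most
$$C\big(r^NM_u(x,t)^{p'}\big)^{1/p'}\big(r^{N+p}\big)^{1/p}=Cr^{N+1}M_u(x,t).$$
This gives the second term. ∎

### 4.2 The Initial Trace

**Proposition 4.2.** The solution $u$ has an initial trace $\mu\in\mathcal M$. For a.e. $t<\min\{1,T\}$ and every $\psi$ with $\|\psi\|_w<\infty$,
$$Y(t)\asymp\int w\,d\mu,\qquad\Phi_u(S_T;0,t)\le Ct^{1/p}\int w\,d\mu,\tag{4.1}$$
$$\Big|\int U(\cdot,t)\psi\,dx-\int\psi\,d\mu\Big|\le C\|\psi\|_w\,t^{1/p}\int w\,d\mu .\tag{4.2}$$
Moreover $M_u(x,t)\asymp P_t\mu(x)$, and (1.3) holds a.e. in $S_T$.

*Proof.* For $t\le1$, (2.1) gives $\int w\,M_u(\cdot,t)\le C\operatorname{ess\,sup}_{(t/3,t)}Y$. Apply Lemma 4.1 with $A=S_T$ at the times $(2/3)^jt$ and sum over $j\ge0$. After a translation in time this gives
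$$\Phi_u(S_T;t_1,t_2)\le C(t_2-t_1)^{1/p}\operatorname*{ess\,sup}_{(t_1,t_2)}Y,\qquad0\le t_1<t_2<T,\quad t_2-t_1\le1.\tag{4.3}$$
By Proposition 3.2, the right side is finite if $t_1>0$.

Let $\|\psi\|_w<\infty$. Test the equation with $\eta_n\psi$ and let $n\to\infty$, using (4.3) for dominated convergence. It follows that $t\mapsto\int U\psi$ has a continuous representative on $(0,T)$, and
$$\Big|\int U(\cdot,t_2)\psi-\int U(\cdot,t_1)\psi\Big|\le C\|\psi\|_w(t_2-t_1)^{1/p}\max_{[t_1,t_2]}Y.\tag{4.4}$$

Take $\psi=w$. On compact subintervals of $(0,T)$ of small universal length, (4.4) gives $\max Y\le2\min Y$. Hence $Y(t_1)\asymp Y(t_2)$ whenever $|t_1-t_2|\le1$. In particular $Y$ is bounded near $0$. By (4.4), $U(\cdot,t)\,dx$ converges vaguely to a measure $\mu$ as $t\downarrow0$.

For compactly supported $\psi$, letting $t_1\to0$ in (4.4) gives
$$\Big|\int U(\cdot,t)\psi-\int\psi\,d\mu\Big|\le C\|\psi\|_w\,t^{1/p}\,Y(t).$$
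Take $\psi=\eta_nw$ and use monotone convergence. We find that $\mu\in\mathcal M$ and that $Y(t)\to\int w\,d\mu$ as $t\downarrow0$. Now (4.1) and (4.2) follow.

After the rescaling (2.2), the first part of (4.1) reads $(P_t*U(\cdot,\tau))(x)\asymp P_t\mu(x)$ for a.e. $\tau<t$. Hence $M_u\asymp P_t\mu$, and (3.3) gives the upper bound in (1.3).

For the lower bound we may assume $\mu\neq0$, and normalise so that $(x,t)=(0,1)$ and $P_1\mu(0)=1$. Then $Y\ge c$ on $(0,1)$. Lemma 3.3 with $z=u(\cdot,1+\cdot)$ and $\theta=1/3$ gives $U\ge c$ a.e. in $D(0,1)$. ∎

### 4.3 Hölder Continuity

Local Hölder continuity is known from [Ad]. In our setting (1.3) allows a short proof by DiBenedetto's intrinsic scaling [Di], with the constants we need.

**Proposition 4.3.** The solution $u$ has a continuous representative. There is a universal $\alpha\in(0,1)$ such that, for $0<\varrho\le1/2$,
$$|U(y,\tau)-U(x,t)|\le C\varrho^\alpha P_t\mu(x)\qquad\text{if }|x-y|^\sigma\le\varrho t,\quad0\le t-\tau\le\varrho t.\tag{4.5}$$

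*Proof.* Assume $\mu\ne0$, $(x,t)=(0,1)$ and $P_1\mu(0)=1$. Then $Y\le C$ on $(0,1)$, and $m_0\le u\le m_0+\omega_0$ a.e. in $B_1\times(1/2,1)$, with universal $m_0,\omega_0>0$. Fix $r_0\le1$ with $\omega_0^{2-p}r_0^\sigma\le1/2$. For $k,h\in(0,1/2)$ to be chosen, put
$$\omega_j=(1-k)^j\omega_0,\qquad r_j=h^{2j}r_0,\qquad\mathcal C_j=B_{r_j}\times(1-\omega_j^{2-p}r_j^\sigma,1).$$
These cylinders are nested if $h$ is small. We construct nested intervals $[m_j,m_j+\omega_j]$ that contain the essential range of $u$ on $\mathcal C_j$.

Suppose this has been done up to the index $j$. With $\rho=hr_j$, set
$$z(y,\tau)=\frac{u(\rho y,1+\omega_j^{2-p}\rho^\sigma\tau)-m_j}{\omega_j},\qquad\beta(\zeta)=\frac{\varphi(m_j+\omega_j\zeta)-\varphi(m_j)}{\omega_j}.$$
Then $z$ solves (3.1), and $\beta'\asymp1$ on $[0,1]$. The same holds for $1-z$, with $\beta(1)-\beta(1-\zeta)$ in place of $\beta(\zeta)$.

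For $-h^{-\sigma}<\tau<0$ we have $0\le z\le1$ in $B_{1/h}$. For small $h$ we also have
$$\int_{|y|\ge1/h}(1+|z|)^{p-1}w\,dy\le C\sum_{l=1}^{j+1}(2^{p-1}h^\sigma)^l\le Ch^\sigma,\tag{4.6}$$
with $C$ independent of $j$, $k$ and $h$. Indeed, on the annulus $r_i\le\rho|y|<r_{i-1}$ we have $|z|\le2^l$ and $|y|\ge h^{-l}$, where $l=j+1-i$. The region $\rho|y|\ge r_0$ contributes at most $C\omega_j^{1-p}\rho^\sigma$, because $Y\le C$.

In particular $Y[z]\le C$. By Lemma 3.4 there is a universal $\theta\le1/2$ such that $\int\beta(z)\chi$ oscillates by at most $\beta(1)/4$ on $(-2\theta,0)$. So one of the quantities $\int\beta(z)\chi$ and $\int(\beta(1)-\beta(z))\chi$ is at least $\beta(1)/4$ throughout that interval. Accordingly, $Y[z_+]\ge a$ or $Y[(1-z)_+]\ge a$ throughout the interval, with a universal $a>0$.

Let $k$ be given by Lemma 3.3. Choose $h$ so small that (4.6) is at most $k^{p-1}$ and that $(1-k)^{2-p}h^\sigma\le\theta$. Lemma 3.3 gives $z\ge k$ or $z\le1-k$ in $B_1\times(-\theta,0)$. This cylinder contains the image of $\mathcal C_{j+1}$, which completes the induction.

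The oscillation of $u$ thus decays geometrically on geometrically shrinking cylinders. Since the vertex was arbitrary and $u\asymp1$ near it, the claim follows. ∎

From now on all solutions are continuous, and (1.3) holds everywhere. By (1.3) and dominated convergence, (4.1) and (4.2) hold for every $t\le1$ with $t<T$. Parts 1 and 3 of Theorem 1.2 are proved.

## 5. Comparison of Two Solutions

Let $u,v$ be solutions in $S_T$ with traces $\mu,\nu$. If either trace vanishes, (1.4) follows from (1.3). We therefore assume that both are nonzero, so that $u,v>0$.

### 5.1 An $L^1$ Inequality with Dissipation

Put $W=U-V$, $A=\{W>0\}$ and
$$\mathcal D(t)=\int_{A_t}\int_{\mathbb R^N\setminus A_t}\big(\varphi(\delta u)-\varphi(\delta v)\big)\,w(x)K\,dy\,dx .$$
The integrand is positive, because $\delta u>\delta v$ there.

The next lemma is an inequality of Kato type; compare [Ot]. We use homogeneity in place of doubling the time variable, so that $K$ may depend on $t$. The function $H$ in the proof is a relative entropy of the kind used for linear equations in [MMP].

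**Lemma 5.1.** For $0<t_1<t_2<T$,
$$\int W_+(\cdot,t_2)w+\int_{t_1}^{t_2}\mathcal D\,dt\le\int W_+(\cdot,t_1)w+C\Phi_u(A;t_1,t_2)+C\Phi_v(A;t_1,t_2).$$

*Proof.* Let $\epsilon\in(0,1)$, and let $\pi$ be a smooth probability density supported in $(1,1+\epsilon)$. The function
$$H(a_1,a_2)=\int(a_1-\lambda a_2)_+\,\pi(\lambda)\,d\lambda$$
is smooth on $(0,\infty)^2$, with partial derivatives
$$H_1=\int\mathbf 1_{\{a_1>\lambda a_2\}}\pi\,d\lambda,\qquad H_2=-\int\lambda\mathbf 1_{\{a_1>\lambda a_2\}}\pi\,d\lambda .$$
Let $\psi=\eta_nw$. We claim that
$$\int H(U,V)\psi\,dx\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\Big[\mathcal E_t\big(u,\psi H_1(U,V)\big)+\mathcal E_t\big(v,\psi H_2(U,V)\big)\Big]dt=0.\tag{5.1}$$

To see this, let $X$ be the space of $W^{s,p}(\mathbb R^N)$ functions vanishing outside $B_{n+1}$. On compact sets, $u$ and $v$ are bounded above and away from zero. Hence $U,V\in L^p_{\rm loc}(W^{s,p}_{\rm loc})$. The tails are locally bounded in time, so the equation gives $\partial_tU,\partial_tV\in L^{p'}_{\rm loc}(X^*)$.

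Apply the ordinary chain rule to $H(U_h,V_h)$, where $U_h,V_h$ are mollifications in time. Their time derivatives converge strongly in $L^{p'}(t_1,t_2;X^*)$. The functions $\psi H_i(U_h,V_h)$ are bounded in $L^p(t_1,t_2;X)$ and converge uniformly, so they converge weakly in that space. This proves (5.1).

Put $A^\lambda=\{U>\lambda V\}$ and $J_\lambda=\varphi(\delta u)-\lambda\varphi(\delta v)$. The bracket in (5.1) equals
$$\frac12\iint\Big(\int J_\lambda\,\delta\big(\psi\mathbf 1_{A^\lambda_t}\big)\,\pi(\lambda)\,d\lambda\Big)K\,dx\,dy .$$
There are three cases for the expression $J_\lambda\,\delta(\psi\mathbf 1_{A_t^\lambda})$.

- If neither point is in $A^\lambda_t$, it vanishes.
- If $x\in A_t^\lambda$ and $y\notin A_t^\lambda$, then $\delta u>\lambda^{1/(p-1)}\delta v$, and it equals $J_\lambda\psi(x)\ge0$. The case with $x$ and $y$ exchanged is symmetric.
- If both points are in $A_t^\lambda\subset A_t$, its modulus is at most $C(|\delta u|^{p-1}+|\delta v|^{p-1})\,d(x,y)$.

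The third case contributes at most $C(\Phi_u+\Phi_v)(A;t_1,t_2)$. As $\lambda\downarrow1$, the sets $A^\lambda$ increase to $A$. Let $\epsilon\to0$, using Fatou's lemma for the second case, and then let $n\to\infty$. ∎

### 5.2 The Initial Time

Weak convergence of $U-V$ gives no upper bound for $(U-V)_+$ by itself. The dissipation provides one.

**Lemma 5.2.** We have
$$\liminf_{t\downarrow0}\int W_+(\cdot,t)\,w\,dx\le C\int w\,d(\mu-\nu)_+ .$$

*Proof.* Put $S=\int w\,d(\mu+\nu)$. By Lemma 5.1 and (4.1), $\mathcal D$ is integrable near $t=0$. So there are times $t_j\downarrow0$ with $t_j\mathcal D(t_j)\to0$.

Fix $R\ge1$ and $\varepsilon>0$. Let $t$ be so small that $\ell=Rt^{1/\sigma}\le1$, and put $\chi_x(y)=\ell^{-N}\chi((y-x)/\ell)$. At time $t$,
$$\int W_+\chi_x\le\Big(\int W\chi_x\Big)_++\int_{A_t}\int_{\mathbb R^N\setminus A_t}\big(W(y)-W(y')\big)\chi_x(y)\chi_x(y')\,dy'\,dy.\tag{5.2}$$
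Indeed, let $I_\pm=\int W_\pm\chi_x$. Then $I_+=(I_+-I_-)_++\min\{I_+,I_-\}$, and the double integral is a convex combination of $I_+$ and $I_-$.

We multiply (5.2) by $w(x)$ and integrate in $x$. Since $\int w(x)\chi_x(y)\,dx\asymp w(y)$, the left side becomes at least $c\int W_+w$.

For the first term on the right, (4.2) at the scale $\ell$ gives
$$\Big(\int W\chi_x\Big)_+\le\int\chi_x\,d(\mu-\nu)_++CR^{-s}P_{\ell^\sigma}(\mu+\nu)(x).$$
By (2.1), its integral against $w$ is at most $C\int w\,d(\mu-\nu)_++CR^{-s}S$.

For the second term, Lemma 2.3 gives
$$W(y)-W(y')\le\varepsilon\big(U(y)+V(y')\big)+C_\varepsilon\big(\varphi(\delta u)-\varphi(\delta v)\big).$$
We also have
$$\int w(x)\chi_x(y)\chi_x(y')\,dx\le Cw(y)\ell^{-N}\mathbf 1_{\{|y-y'|<2\ell\}}\le C\ell^\sigma w(y)K(y,y',t).$$
With (4.1), we conclude that
$$\int W_+(\cdot,t)w\le C\int w\,d(\mu-\nu)_++C(R^{-s}+\varepsilon)S+CC_\varepsilon R^\sigma\,t\,\mathcal D(t).$$
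Let $t=t_j\to0$, and then let $R\to\infty$ and $\varepsilon\to0$. ∎

### 5.3 A Shrinking Lemma for the Quotient

Put $q=1+(1+N/\sigma)/\alpha$ and
$$Z_\lambda(t)=\sup_{0<\tau\le t}\int(U-\lambda V)_+(\cdot,\tau)\,w\,dx .$$

**Lemma 5.3.** Let $1\le\lambda'<\lambda\le2$ and $\varepsilon=\lambda-\lambda'$.

(a) Suppose that $U(x,t)>\lambda V(x,t)$. Then $P_t\nu(x)\le CP_t\mu(x)$. Moreover, with $\varrho=c\varepsilon^{1/\alpha}\le1/2$,
$$(U-\lambda'V)(y,\tau)\ge c\,\varepsilon P_t\mu(x)\qquad\text{if }|x-y|^\sigma\le\varrho t,\quad0\le t-\tau\le\varrho t .$$

(b) For $t\le1$ with $t<T$,
$$Z_\lambda(t)\le C\int w\,d(\mu-\nu)_++C\varepsilon^{-q}\,t^{1/p}Z_{\lambda'}(t).\tag{5.3}$$

*Proof.* (a) The first claim follows from (1.3). At $(x,t)$ we have $U-\lambda'V\ge(1-\lambda'/\lambda)U\ge\varepsilon U/2$. Now apply (1.3), and (4.5) to both solutions.

(b) Apply Lemmas 5.1 and 5.2 to $u$ and $\lambda^{1/(p-1)}v$. Since $(\mu-\lambda\nu)_+\le(\mu-\nu)_+$, we get
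$$Z_\lambda(t)\le C\int w\,d(\mu-\nu)_++C\Phi_u(A^\lambda;0,t)+C\Phi_v(A^\lambda;0,t),\qquad A^\lambda=\{U>\lambda V\}.$$
We estimate both fluxes by Lemma 4.1 at a time $t'\le t$. Let $r=(t')^{1/\sigma}$.

On $A^\lambda$ we have $V\le U\le2\varepsilon^{-1}(U-\lambda'V)_+$. So the first term in that lemma is at most $2\varepsilon^{-1}Z_{\lambda'}(t)$, for both $u$ and $v$.

For the second term let $x\in E$, so that $D(x,t')$ contains a point $(x_1,t_1)\in A^\lambda$. The cylinder given by (a) at this point lies in $B_{2r}(x)\times(t'/3,t']$. Its measure is at least $c\varepsilon^{q-1}r^Nt'$. By Proposition 4.2 and (a),
$$M_u(x,t')+M_v(x,t')\le CP_{t_1}\mu(x_1)\le\frac{C\varepsilon^{-q}}{r^Nt'}\int_{t'/3}^{t'}\int_{B_{2r}(x)}(U-\lambda'V)_+\,dy\,d\tau .$$
Multiply by $w(x)$ and integrate over $E$. Since $r\le1$, the result is at most $C\varepsilon^{-q}Z_{\lambda'}(t)$.

Both fluxes over $(2t'/3,t')$ are therefore at most $C\varepsilon^{-q}(t')^{1/p}Z_{\lambda'}(t)$. Summing over $t'=(2/3)^jt$ gives (5.3). ∎

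### 5.4 Proof of the Pointwise Estimate (1.4)

By (2.2) it suffices to consider the point $(0,1)$, with $T>1$. Put
$$S=P_1\mu(0),\qquad\Delta=P_1(\mu-\nu)_+(0),\qquad\varepsilon=1-\frac{V(0,1)}{U(0,1)}.$$
We may assume $\varepsilon\in(0,1)$. Then $U>(1+\varepsilon)V$ at $(0,1)$, and Lemma 5.3(a) gives
$$\int_{B_1}\big(U-(1+\tfrac\varepsilon2)V\big)_+(y,1)\,dy\ge c\,\varepsilon^qS.\tag{5.4}$$

Fix an integer $n$ with $ns\ge N+\sigma+1$. For $R\ge1$ and $0\le i\le n$ put
$$\lambda_i=1+\frac{i\varepsilon}{2n},\qquad\mathcal Z_i=\sup_{0<\tau\le1}\int(U-\lambda_iV)_+(y,\tau)\,w(y/R)\,dy .$$
Rescale by (2.2) with $x_0=0$ and $r=R$, and apply (4.1) and (5.3) up to the time $R^{-\sigma}$. Since $w(y/R)\le R^{N+\sigma}w(y)$, we obtain
$$\mathcal Z_0\le CR^{N+\sigma}S,\qquad\mathcal Z_i\le CR^{N+\sigma}\Delta+C\varepsilon^{-q}R^{-s}\mathcal Z_{i-1}\quad(1\le i\le n).$$

Choose $R=C_1\varepsilon^{-(n+1)q}$ with $C_1$ large. Because $(n+1)s\ge1$, we have $C\varepsilon^{-q}R^{-s}\le1$. Iterating $n$ times gives
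$$\mathcal Z_n\le CR^{N+\sigma}\Delta+C\varepsilon^{-nq}R^{N+\sigma-ns}S\le CR^{N+\sigma}\Delta+\frac{C}{C_1}\varepsilon^qS,$$
where $C$ does not depend on $C_1$.

By (5.4), $\mathcal Z_n\ge c\varepsilon^qS$. A large universal $C_1$ lets us absorb the last term, so $\varepsilon^qS\le CR^{N+\sigma}\Delta$. This means
$$\varepsilon\le C(\Delta/S)^\vartheta,\qquad\frac1\vartheta=q+(n+1)q(N+\sigma).$$
Finally, $(U-V)(0,1)=\varepsilon U(0,1)\le C\varepsilon S$, which gives (1.4). ∎

In particular, $\mu\le\nu$ implies $u\le v$, and a solution is determined by its trace. The converse implication follows by letting $t\downarrow0$.

## 6. The Widder Theorem

### 6.1 Compactness

Narrow convergence means convergence against bounded continuous functions.

**Lemma 6.1.** Let $K_n$ satisfy (1.2), and suppose that $|x-y|^{N+\sigma}K_n\to|x-y|^{N+\sigma}K$ weakly-$*$ in $L^\infty$. Let $u_n$ be solutions in $S_\infty$ for $K_n$, with traces $\mu_n$, and suppose that $w\mu_n\to w\mu$ narrowly. Then $u_n$ converges locally uniformly in $S_\infty$ to a solution for $K$ with trace $\mu$.

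*Proof.* By (1.3) and (4.5), a subsequence converges locally uniformly to a function $u$. By (3.3) and Proposition 4.2, the local energies and the tails are uniformly bounded. By Fatou's lemma, $u$ lies in the class of Definition 1.1.

Next, by (1.3),
$$\int_{|y|>R}U_n(y,t)w(y)\,dy\le C\int P_t*\big(w\mathbf 1_{\{|y|>R\}}\big)\,d\mu_n .$$
For $t$ in a bounded interval, the integrand on the right is at most a constant times $\min\{w,R^{-N-\sigma}\}$. The measures $w\mu_n$ are tight. So these integrals tend to $0$ as $R\to\infty$, uniformly in $n$.

Let $\psi\in C_c^\infty(S_\infty)$ and $0<\ell<1$. By Hölder's inequality, pairs with $|x-y|<\ell$ contribute $O(\ell^{1-s})$ to the weak formulation, uniformly in $n$. On $\{|x-y|\ge\ell\}$, the functions $\varphi(\delta u_n)\,\delta\psi\,|x-y|^{-N-\sigma}$ converge in $L^1$, by the preceding paragraph. We can therefore pass to the limit, and $u$ is a solution for $K$.

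Inequality (4.2) passes to the limit for compactly supported $\psi$, so $u$ has trace $\mu$. By uniqueness, the whole sequence converges. ∎

### 6.2 Proof of Theorem 1.2

Only existence remains. The measures obtained by mollifying $\mu\mathbf 1_{B_n}$ at the scale $1/n$ converge to $\mu$ in the sense of Lemma 6.1. So it suffices to treat $\mu=u_0^{p-1}dx$ with $0\le u_0\in C_c(\mathbb R^N)$. We use implicit time steps, following [AL].

For $h>0$ and $j\ge1$, let $u_j\in W^{s,p}(\mathbb R^N)$ minimise the coercive, strictly convex functional
$$f\mapsto\int\Big(\frac{|f|^p}p-u_{j-1}^{p-1}f\Big)dx+\frac1p\int_{(j-1)h}^{jh}\mathcal E_t(f,f)\,dt .$$
Replacing $f$ by $|f|$ does not increase it, so $u_j\ge0$. The Euler–Lagrange equation is
$$\int(u_j^{p-1}-u_{j-1}^{p-1})\psi\,dx+\int_{(j-1)h}^{jh}\mathcal E_t(u_j,\psi)\,dt=0 .\tag{6.1}$$
Put $u^h=u_j$ on $((j-1)h,jh]$. Taking $\psi=u_j$ and using Young's inequality, we get
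$$\sup_t\|u^h(t)\|_p^p+\int_0^\infty[u^h]_{\mathbb R^N}^p\,dt\le C\|u_0\|_p^p.\tag{6.2}$$

Now add the equations with indices $j+1,\dots,j+i$, take $\psi=u_{j+i}-u_j$, multiply by $h$ and sum over $j\ge1$. Use (6.2) and the inequality $(a_1^{p/2}-a_2^{p/2})^2\le C(a_1^{p-1}-a_2^{p-1})(a_1-a_2)$. This gives
$$\int_0^\infty\big\|(u^h)^{p/2}(t+\tau)-(u^h)^{p/2}(t)\big\|_2^2\,dt\le C\tau\|u_0\|_p^p$$
for $\tau=ih$. The left side is affine in $\tau$ between consecutive multiples of $h$, so the bound holds for all $\tau>0$. Translates in space are controlled by (6.2). By the Kolmogorov–Riesz theorem, a subsequence of $u^h$ converges in $L^p_{\rm loc}$ and almost everywhere to a function $u$ satisfying (6.2).

The functions $\varphi(\delta u^h)K^{1/p'}$ are bounded in $L^{p'}$ and converge almost everywhere, hence weakly. Passing to the limit in (6.1) shows that $u$ is a solution in $S_\infty$. Finally, for $\psi\in C_c^\infty(\mathbb R^N)$, (6.1) and (6.2) give
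$$\Big|\int\big(u^h(\cdot,t)^{p-1}-u_0^{p-1}\big)\psi\,dx\Big|\le C(\psi,u_0)\,(t+h)^{1/p}.$$
So the trace of $u$ is $u_0^{p-1}dx$. ∎

### 6.3 End of the Proof of Theorem 1.3

It remains to exclude $\vartheta=1$ when $p\ne2$. For $\omega\in(0,1)$ put $\beta(\zeta)=(\varphi(1+\omega\zeta)-1)/\omega$. Then $\beta'\asymp1$ on $[0,1]$. Take $v\equiv1$, and let $u$ be the solution with trace
$$\mu=\big(1+\omega\beta(1)\mathbf 1_{B_{1/2}}\big)dx .$$
Comparison with constants gives $1\le u\le1+\omega$. Hence $z(x,t)=(u(x,\omega^{2-p}t)-1)/\omega$ takes values in $[0,1]$ and solves (3.1).

The function $g(t)=\int\beta(z)\chi\,dx$ satisfies $g(0+)\ge c$. Lemma 3.4 on the intervals $((2/3)^{j+1}t,(2/3)^jt)$ gives $|g(t)-g(0+)|\le Ct^{1/p}$ for $t\le1$. So $Y[z]\ge a$ on $(0,3\theta]$, for universal $a,\theta>0$. By Lemma 3.3, $z(\cdot,3\theta)\ge c$ in $B_1$.

Let $|x|=3/4$ and $t_\omega=3\theta\omega^{2-p}$. Then
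$$(U-V)(x,t_\omega)\ge c\,\omega,\qquad P_{t_\omega}(\mu-\nu)_+(x)\le C\omega\min\{t_\omega,t_\omega^{-N/\sigma}\}.$$
As $\omega\to0$, the time $t_\omega$ tends to $0$ if $p<2$ and to $\infty$ if $p>2$. In both cases the second quantity is $o(\omega)$. Thus (1.4) fails in $S_\infty$ with $\vartheta=1$, whatever the constant. ∎

### 6.4 Proof of Corollary 1.4

For a point $x_0$ put $\kappa_0=|\mu-f(x_0)\nu|$. By the Besicovitch differentiation theorem, $\nu$-almost every $x_0$ satisfies
$$\lim_{r\to0}\frac{\kappa_0(B_r(x_0))}{\nu(B_r(x_0))}=0,\qquad\liminf_{r\to0}r^{-N}\nu(B_r(x_0))>0 .$$
The second property gives $\liminf_{t\to0}P_t\nu(x_0)>0$.

Given $\varepsilon>0$, choose $r_0$ so that the first ratio is at most $\varepsilon$ for $r\le r_0$. Since $P_t$ is radially decreasing, the layer cake formula gives
$$P_t\big(\kappa_0\mathbf 1_{B_{r_0}(x_0)}\big)(x_0)\le\varepsilon P_t\nu(x_0).$$
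The rest of $\kappa_0$ contributes $O(t)$. Hence $P_t\kappa_0=o(P_t\nu)$ at $x_0$, and so uniformly for $|x-x_0|\le Rt^{1/\sigma}$.

Apply (1.4) to $u$ and $f(x_0)^{1/(p-1)}v$, in both orders. In the same region this gives $|U-f(x_0)V|=o(P_t\nu)=o(V)$. ∎

### 6.5 Proof of Corollary 1.5

We use the rescaling method of [KV]. Let $U_r$ and $\Gamma_r$ be given by (2.2) with $x_0=0$. As $r\to\infty$, the trace $\mu_r$ of $U_r$ converges narrowly to $m$ times the unit mass at the origin. This limit is also the trace of $m\Gamma_r$.

Every sequence $r\to\infty$ has a subsequence along which the rescaled kernels converge as in Lemma 6.1. Along it, $U_r$ and $m\Gamma_r$ converge to solutions with the same kernel and the same trace. By uniqueness the two limits agree. Therefore
$$U_r-m\Gamma_r\to0\qquad\text{locally uniformly in }S_\infty .$$
We have $\Gamma_r(\cdot,1)\asymp w$ and $U_r(\cdot,1)\le CP_1\mu_r$, and the measures $\mu_r$ are tight. The first two assertions follow.

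Now let $\mu$ have compact support, and allow constants to depend on $m$. Fix $\tau\in(0,1/2)$. For large $r$, the support of $\mu_r$ lies in $B_{\tau^{1/\sigma}}$, so $(U_r+m\Gamma_r)(\cdot,\tau)\le CP_\tau$. Outside $B_1$ we have $P_\tau\le C\tau w$, and on $B_1$ the convergence is uniform. Hence, for large $r$,
$$|U_r-m\Gamma_r|(\cdot,\tau)\le C\tau w\qquad\text{in }\mathbb R^N.$$
Apply (1.4) in both orders with initial time $\tau$, and use (2.1). We obtain
$$|U_r-m\Gamma_r|(\cdot,1)\le C\tau^\vartheta w\le C\tau^\vartheta\,\Gamma_r(\cdot,1)\qquad\text{in }\mathbb R^N.$$
Since $\tau$ is arbitrary, the last assertion follows. ∎
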